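\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}\newcommand{\n}{\mathfrak n}\newcommand{\el}{\mathfrak l}
\newcommand{\ah}{\mathfrak a}\newcommand{\te}{\mathfrak t}\newcommand{\ut}{\mathfrak u}
\newcommand{\z}{\mathfrak z}\newcommand{\ka}{\mathfrak k}\newcommand{\de}{\mathfrak d}
\newcommand{\ve}{\mathfrak v}
\newcommand{\C}{\mathbb C}\newcommand{\BZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\tr}{tr}
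\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}
\title[In\"on\"u--Wigner contractions]{The theorems of Chevalley and Kostant\\ for In\"on\"u--Wigner contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
\noindent
We work over $\C$. Let $G$ be a connected semisimple group of rank $l$ and $H\subset G$ a connected closed subgroup. The \emph{In\"on\"u--Wigner contraction} of $\g$ along $\h$ is the Lie algebra $\q=\h\ltimes(\g/\h)^a$, in which $\g/\h$ is an abelian ideal. It is the Lie algebra of $Q=H\ltimes\g/\h$. Two classical theorems govern the symmetric invariants of $\g$. Chevalley's theorem expresses $\cS(\g)^G$ through the Weyl group, and Kostant's theorem \cite{Ko} says that $\cS(\g)$ and $\cU(\g)$ are free over their invariants. This article determines what becomes of the first theorem under contraction, and gives a general condition under which the second survives.

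Earlier work concentrates on special classes of subalgebras. For symmetric $\h$, Panyushev conjectured that $\cS(\q)^Q$ is polynomial and that the quotient morphism of $\q^*$ is equidimensional \cite{P07}. He proved both statements when $\h^\perp$ contains a regular nilpotent element. Polynomiality is now known to fail for exactly four irreducible pairs \cite{P07,Y14,Y17}. Panyushev and Yakimova established polynomiality and freeness for Borel subalgebras \cite{PY12}. In \cite{PY13}, which is our starting point, they proved polynomiality for all parabolic subalgebras in types $\mathbf A$ and $\mathbf C$, for some in type $\mathbf B$, and for the minimal ones. Solvable horospherical subalgebras are studied in \cite{PY26}. The main tool in these papers is a \emph{good generating system}: basic invariants $F_1,\dots,F_l$ of $\g$ whose highest components $F_i^\bullet\in\cS(\q)^Q$ are algebraically independent. Such a system need not exist, and the highest components need not generate $\cS(\q)^Q$.

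Our description of $\cS(\q)^Q$ requires no good generating system. Knop \cite{Kn90} attaches to $X=G/H$ a parabolic subalgebra $\p=\el\oplus\n$, a subspace $\ah$ of the centre of $\el$, and a reflection group $W_X\subset GL(\ah)$. The algebra $Z=\C[\ah]^{W_X}$ embeds in $\cS(\g/\h)^H$. We prove that, for \emph{every} $H$,
\[
 \cS(\q)^Q\simeq\bigl(\cS(\g/\h)\otimes_Z\cR_0^{W_X}\bigr)^H ,
\]
where $H$ acts on the first factor only and the algebra $\cR_0$ depends only on $(\p,\ah)$ (Theorem~\ref{thm:red}). For spherical $H$, the right-hand side is just $\cR_0^{W_X}$.

If $X$ is quasi-affine, for instance if $H$ is reductive, then $\cR_0$ is given by a restriction theorem (Theorem~\ref{thm:chev}):
\[
 \cR_0\simeq\bigl\{f(a,y_1)\in\C[\ah\times\te/\ah]^{W_L}\ \big|\ f\text{ is integral over }J(\ah)\bigr\}.
\]
Here $J(\ah)$ is generated by the first Taylor coefficients of the functions $F_i(a+ty_1+t^2y_2+\cdots)$, with $a\in\ah$ and $y_j\in\te$. Thus $\cR_0$ is determined by the Weyl group and the subspace $\ah$. In types $\mathbf A$, $\mathbf B$, and $\mathbf C$, we compute $\cR_0$ for all $H$, quasi-affine or not. It is the algebra of invariants of the vector group $\ah$ in a polynomial ring with explicit generators (Theorem~\ref{thm:abc}). For non-quasi-affine $X$ in the remaining types, we obtain only the reduction to $\cR_0$.

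The algebras that occur include the covariants of a binary form of any degree, as well as Nagata's counterexamples to Hilbert's fourteenth problem. In particular, $\cS(\q)^Q$ need not be finitely generated even when $H$ is reductive and spherical (Example~\ref{ex:nagata}).

As for Kostant's theorem, we show that, for every $H$, the highest components of a good generating system form a \emph{regular sequence} (Theorem~\ref{thm:reg}). This settles Panyushev's conjecture: it is true for all irreducible symmetric pairs except the four just mentioned. It also follows that $\cU(\q)$ is free over its centre for all parabolic contractions in types $\mathbf A$, $\mathbf B$, $\mathbf C$, and for all quasi-affine spherical $G/H$ admitting a good generating system. For centralisers of nilpotent elements, the analogue of Theorem~\ref{thm:reg} is due to Charbonnel and Moreau \cite{CM16}, whose method is different. We combine Knop's theory of the moment map with an estimate for the jet schemes of the nilpotent cone.

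\medskip\noindent
{\sl Main notation.}

-- $\te$ is a Cartan subalgebra of $\g$, $W$ is the Weyl group, $B$ is a Borel subgroup with Lie algebra $\te\oplus\ut$, and $\cN$ is the nilpotent cone.

-- We identify $\g$ with $\g^*$ via the Killing form, so that $\cS(\g)=\C[\g]$. Stabilisers are written $G_x$ and $\g_x$.

-- $F_1,\dots,F_l$ are homogeneous generators of $\C[\g]^G$.

-- The \emph{null cone} of a graded subalgebra of a polynomial ring is the common zero set of its homogeneous elements of positive degree.

\section{Contractions and the moment map}\label{sect1}
\noindent
Set $V=\h^\perp\subset\g$. Then $\cS(\g/\h)=\C[V]$ and $\q^*=V\times\g/V$. An element $\eta$ of the abelian ideal acts on $\q^*$ by $(x,y)\mapsto(x,y+[\eta,x])$. Hence $\cS(\q)^Q$ is the bi-graded algebra of $H$-invariant polynomials $f$ on $V\times\g$ such that
\begin{equation}\label{eq:inv}
 f(x,y+w)=f(x,y)\quad\text{for all }w\in V+[\g,x].
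\end{equation}
For a nonzero homogeneous $F\in\C[\g]^G$, write
\[
 F(x+ty)=t^{m(F)}F^\bullet(x,y)+O(t^{m(F)+1}),\qquad x\in V,\ y\in\g,
\]
with $F^\bullet\ne0$. Then $F^\bullet\in\cS(\q)^Q$ is the \emph{highest component} of $F$, as in \cite[Sect.\,1]{PY13}. The number $m(F)$ is the order of $F$ at a generic point of $V$, so it depends only on $\overline{GV}$.

Let $T=T^*X=G\times_HV$, with moment map $\mu:T\to\g$. Define a normal affine $G$-variety $M$ by taking $\C[M]$ to be the integral closure of $\mu^*\C[\g]$ in $\C[T]$. The field $\C(M)$ is algebraically closed in $\C(T)$. Put $Z=\C[M]^G\subset\C[V]^H$, and let $K$ be the fraction field of $Z$. Let $c$ be the complexity of $X$, i.e., the codimension of a generic $B$-orbit. Thus $H$ is spherical if and only if $c=0$.

\begin{thm}[Knop {\cite[\S\S\,2, 5, 6, 8]{Kn90}, \cite[\S\,3]{Kn94}}; see also \cite{T06}]\label{thm:knop}
There are a parabolic subalgebra $\p=\el\oplus\n$ and the Lie algebra $\ah$ of a central subtorus of $L$ with the following properties. Write $V_0=\ah\oplus\n$, $r=\dim\ah$, $\nu=\dim\n$, $\widetilde M=G\times_PV_0$, and $M_0=\Spec\C[\widetilde M]$.
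\begin{itemize}
\item[\sf(i)] $\overline{GV}=GV_0$ and $\dim X=c+r+\nu$.
\item[\sf(ii)] A finite reflection group $W_X\subset GL(\ah)$ acts on $M_0$ by $G$-automorphisms, compatibly with the map $M_0\to\g\times\ah$. One has $M=M_0/W_X$ and $Z=\C[\ah]^{W_X}$.
\item[\sf(iii)] The morphism $T\to\Spec Z$ is flat.
\item[\sf(iv)] If $\xi\in T$ is generic and $\bar\xi$ is its image in $M$, then $G_{\bar\xi}/G_\xi$ is a torus.
\item[\sf(v)] If $X$ is quasi-affine, then $L$ is the centraliser of $\ah$.
\end{itemize}
\end{thm}

We assume that $\te\subset\el$ and write $W_L$ for the Weyl group of $L$. Let $H_0$ be the connected subgroup with Lie algebra $V_0^\perp$. It is horospherical, hence spherical. Its data are again $\p$ and $\ah$, its variety $M$ is $M_0$, and its little Weyl group is trivial.

A fibre $G\times_P(a+\n)$ of $\widetilde M\to\ah$ is a twisted cotangent bundle of $G/P$. It is smooth and symplectic of dimension $2\nu$, it has a dense $G$-orbit, and its moment map is proper and generically finite. Therefore $\widetilde M\to M_0$ is proper and birational. Moreover, \emph{each fibre of $M\to\Spec Z$ is irreducible of dimension $2\nu$ and consists of finitely many orbits, all of even dimension}.

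\begin{lm}\label{lm:orb}
For any $G$-orbit $O\subset\g$, we have $\dim(O\cap V)\le c+\frac12\dim O$.
\end{lm}
\begin{proof}
Assume that $O$ meets $V$, and let $s\in\te$ be conjugate to the semisimple parts of its elements. Then $\dim O\cap(s+\ut)=\frac12\dim O$, see \cite[\S\,3.3]{CG}. The fibre of $\mu^{-1}(s+\ut)$ over $p\in X$ is either empty or an affine space of dimension $\dim X-\dim Bp$. By Vinberg's theorem \cite{V}, the union of the $k$-dimensional $B$-orbits in $X$ has dimension at most $k+c$. Hence $\dim\mu^{-1}(s+\ut)\le\dim X+c$. On the other hand, each fibre of $\mu$ over $O$ has dimension $\dim X+\dim(O\cap V)-\dim O$. Adding $\frac12\dim O$ and comparing gives the assertion.
\end{proof}

\section{Highest components and regular sequences}\label{sect2}
\noindent
In this section, we replace $\q^*$ with a space of jets, where the null cone is easier to estimate. For $n\ge1$, regard a point of $\Lambda_n=V\times\g^n$ as the polynomial $\gamma=x+ty_1+\dots+t^ny_n$. Let $F_{i,j}(\gamma)$ be the coefficient of $t^j$ in $F_i(\gamma)$. Let $J_n\subset\C[\Lambda_n]$ be generated by the $F_{i,j}$ with $0\le j\le n$. Put
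\[
 \delta=\dim\ut-\nu-r .
\]

We need the following consequence of inversion of adjunction, due to Ein and Musta\c t\u a \cite[\S\,3]{EM}. If $Y$ is a normal local complete intersection of positive dimension and $x\in Y$, then the $n$-jets of $Y$ centred at $x$ form a set of dimension at most $(n+1)\dim Y-\mld_xY$. Here $\mld_xY$ is the infimum of the log discrepancies of the divisors over $Y$ with centre $x$. The resulting bound for $Y=\cN$ is also used, for another purpose, in \cite{PW}.

\begin{lm}\label{lm:jets}
The null cone of $J_n$ has codimension at least $nl-\delta$ in $\Lambda_n$.
\end{lm}
\begin{proof}
The null cone consists of the $n$-jets of $\cN$ centred in $V$. The variety $\cN$ is a normal complete intersection \cite{Ko}. The Springer resolution is crepant, and its fibre over $x$ has dimension $b_x=\dim\ut-\frac12\dim Gx$. On a smooth variety, the log discrepancy of a divisor is at least the codimension of its centre. Hence $\mld_x\cN\ge\dim\cN-b_x$, and the jets of $\cN$ centred at $x$ have codimension at least $nl-b_x$ in $\g^n$.

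By Lemma~\ref{lm:orb} and Theorem~\ref{thm:knop}(i), $Gx\cap V$ has codimension at least $r+\nu-\frac12\dim Gx$ in $V$. The two bounds add up to $nl-\delta$, and there are finitely many nilpotent orbits.
\end{proof}

\begin{thm}\label{thm:reg}
Let $H$ be arbitrary and put $m_i=m(F_i)$. Then $\sum_im_i\le l+\delta$, and the following conditions are equivalent:
\begin{itemize}
\item[\sf(i)] $\sum_im_i=l+\delta$;
\item[\sf(ii)] $F_1^\bullet,\dots,F_l^\bullet$ is a regular sequence in $\cS(\q)$;
\item[\sf(iii)] $F_1^\bullet,\dots,F_l^\bullet$ are algebraically independent.
\end{itemize}
\end{thm}
\noindent
For spherical $H$, the inequality and the equivalence of (i) and (iii) are due to Yakimova \cite[Theorem\,3.8]{Y14}.
\begin{proof}
Take $n\ge\max_i m_i$. We have $F_{i,j}=0$ for $j<m_i$, and $F_{i,m_i}=F_i^\bullet(x,y_1)$. So the null cone of $J_n$ is defined by $nl+l-\sum_i m_i$ homogeneous equations, and Lemma~\ref{lm:jets} gives the inequality. In the case of equality, these equations form a regular sequence, and so does any subset of them. Thus (i) implies (ii), which clearly implies (iii).

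Assume (iii). The image of $\C[\g]^G$ in $\C[V]$ has dimension $r$, so we may assume that $m_i=0$ exactly for $i\le r$. Let $x\in V$ be generic and put $f_i=F_i^\bullet(x,\cdot)$ for $i>r$. Since $f_i$ is the Taylor component of degree $m_i$ of $F_i$ at $x$, the image of $(f_i):\g\to\C^{l-r}$ depends only on $Gx$. Only finitely many orbits in $GV$ have given values of $F_1,\dots,F_r$. Therefore (iii) forces this image to be dense, i.e., the $f_i$ are algebraically independent.

The $f_i$ are invariant under translations by $V$, whereas $d_xF_1,\dots,d_xF_r$ are linearly independent on $V$. Hence
\begin{equation}\label{eq:initial}
 d_xF_1,\dots,d_xF_r,\ f_{r+1},\dots,f_l\quad\text{are algebraically independent.}
\end{equation}
Consequently, $dF_1\wedge\dots\wedge dF_l$ has order exactly $\sum_{i>r}(m_i-1)$ at $x$.

Up to a nonzero constant, this form has the same coefficients as $\wedge^{\dim\ut}\pi$, where $\pi$ is the Lie--Poisson tensor of $\g$; see the proof of \cite[Theorem\,1.2]{P07}. Now $\pi(x+y)=\pi(x)+\pi(y)$, and $\pi(x)$ has rank $2\nu$. So the order at $x$ is at least $\dim\ut-\nu$. This gives $\sum_i m_i\ge l+\delta$.
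\end{proof}

The next observation will be used again in Section~\ref{sect4}.

\begin{lm}\label{lm:finite}
Let $E$ be a vector space and $A\subset\C[E]$ a finitely generated graded subalgebra whose null cone has codimension at least $\dim A$. Then the algebraic closure $A'$ of $A$ in $\C[E]$ is a finite $A$-module.
\end{lm}
\begin{proof}
Choose a subspace $E'$ of dimension $\dim A$ meeting the null cone only in $0$. Then $\C[E']$ is a finite $A$-module, so $A\to\C[E']$ is injective for dimension reasons. Every nonzero ideal of $A'$ meets $A$ non-trivially. Hence $A'$ also embeds in $\C[E']$.
\end{proof}

\begin{cor}\label{cor:free}
Suppose that $H$ is spherical and admits a good generating system. Then $\cS(\q)^Q$ is finite over $\C[F_1^\bullet,\dots,F_l^\bullet]$ and the quotient morphism of $\q^*$ is equidimensional. If, in addition, $\cS(\q)^Q$ is polynomial, then $\cS(\q)$ is a free $\cS(\q)^Q$-module and $\cU(\q)$ is free over its centre.
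\end{cor}
\begin{proof}
For spherical $H$, one has $\ind\q=l$ \cite{PY21,T25}. So $\cS(\q)^Q$ is algebraic over $\C[F_1^\bullet,\dots,F_l^\bullet]$, and the first assertions follow from Theorem~\ref{thm:reg} and Lemma~\ref{lm:finite}. In the polynomial case, the generators form a regular sequence, so $\cS(\q)$ has a homogeneous basis over $\cS(\q)^Q$. The associated graded of the centre of $\cU(\q)$ is $\cS(\q)^Q$. Hence any lift of this basis is a basis of $\cU(\q)$ over the centre.
\end{proof}

\begin{cor}\label{cor:sym}
Let $(\g,\h)$ be an irreducible symmetric pair. Then Panyushev's conjecture holds for $\q$ if and only if the pair is not one of
\[
 (\mathbf E_6,\mathbf F_4),\quad(\mathbf E_6,\mathfrak{so}_{10}\oplus\C),\quad
 (\mathbf E_7,\mathbf E_6\oplus\C),\quad(\mathbf E_8,\mathbf E_7\oplus\mathfrak{sl}_2).
\]
Whenever it holds, $\cU(\q)$ is free over its centre.
\end{cor}
\begin{proof}
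For these four pairs, $\cS(\q)^Q$ is not polynomial \cite{Y17}. For the others, it is generated by the highest components of a good generating system \cite{P07,Y14}, and Corollary~\ref{cor:free} applies.
\end{proof}

For parabolic contractions, there is a converse to Corollary~\ref{cor:free}.

\begin{cor}
Let $\g$ be simple and $\h$ parabolic. The null cone of $\cS(\q)^Q$ has codimension $l$ if and only if $\h$ admits a good generating system.
\end{cor}
\begin{proof}
Only the ``only if'' part remains. Let $e\in V$ be a Richardson element. If $f$ is a non-constant bi-homogeneous invariant, then $f(e,\cdot)$ is a homogeneous element of $\cS(\g_e)^{\g_e}$ of positive degree. Since $He$ is open in $V$, the common zero set of these elements has codimension at least $l$. Hence $\cS(\g_e)^{\g_e}$ contains $l$ homogeneous elements whose zero set has codimension $l$. By \cite[Theorem\,1.4]{CM17}, for some basic invariants of $\g$ the initial components on the Slodowy slice at $e$ are then algebraically independent. By \cite[Theorem\,3.7]{PY13}, these invariants form a good generating system.
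\end{proof}

\section{Reduction to horospherical contractions}\label{sect3}
\noindent
In this section, we separate the contribution of the isotropy representation from the rest of $\cS(\q)^Q$. For affine $X$, a related tensor decomposition of functions on $T^*X$ is due to Knop \cite[\S\,9]{Kn94}.

For generic $x\in\overline{GV}$, let $\ka_x\subset\g$ be the orthogonal complement of the tangent space to $\overline{GV}$ at $x$. If $x\in V$ is generic, this tangent space is $V+[\g,x]$, and so $\ka_x=\h_x$. Thus $\g_\xi=\ka_{\mu(\xi)}$ for generic $\xi\in T$. By \eqref{eq:inv}, $\cS(\q)^Q$ is the algebra of $G$-equivariant morphisms $f:T\to\cS(\g)$ such that
\begin{equation}\label{eq:cov}
 f(\xi)\in\cS(\ka_{\mu(\xi)})\quad\text{for generic }\xi .
\end{equation}
This condition also makes sense on $M$ and $M_0$. Let $\cR$, resp.\ $\cR_0$, be the algebra of equivariant morphisms from $M$, resp.\ $M_0$, to $\cS(\g)$ that satisfy it. Then $\cR=\cR_0^{W_X}$ is a subalgebra of $\cS(\q)^Q$. Explicitly, $\cR_0$ consists of the $P$-invariant polynomials on $V_0\times\g$ satisfying \eqref{eq:inv} with $V_0$ in place of $V$.

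\begin{thm}\label{thm:red}
For every connected $H$, multiplication induces an isomorphism
\[
 \bigl(\C[V]\otimes_Z\cR_0^{W_X}\bigr)^H\xrightarrow{\ \sim\ }\cS(\q)^Q .
\]
If $H$ is reductive, then $\cS(\q)^Q=\C[V]^H\otimes_Z\cR_0^{W_X}$. If $H$ is spherical, then $\cS(\q)^Q=\cR_0^{W_X}$. In particular, $\cR_0$ is the algebra of symmetric invariants of the contraction along $\h_0$.
\end{thm}

The proof requires three lemmas. For a prime ideal $\de\subset Z$ of height at most one, let $M_\de\subset M$ be its zero set. It is irreducible, being the image of the part of $\widetilde M$ that lies over one component of the zero set of $\de$ in $\ah$. The fibres of $M\to\Spec Z$ have dense orbits, so $\C(M_\de)^G$ is the fraction field of $Z/\de$. For a prime divisor $D\subset T$, let $\de(D)$ be the ideal of elements of $Z$ vanishing on $D$. By flatness, its height is at most one.

\begin{lm}\label{lm:div}
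Suppose that some nonzero $b\in\C(T)^G$ has a zero or a pole along a prime divisor $D\subset T$. Then $D$ dominates $M_{\de(D)}$.
\end{lm}
\begin{proof}
The divisor $D$ is $G$-stable. Suppose first that $\de=\de(D)\ne0$. By Lemma~\ref{lm:orb}, the zeros $x\in V$ of $\de$ with $\dim Gx<2\nu$ form a set of dimension at most $(r-1)+(c+\nu-1)=\dim V-2$. Hence a generic point of $D$ is mapped into the dense orbit of a fibre of $M\to\Spec Z$. The assertion follows.

Suppose now that $\de=0$ and that $D$ does not dominate $M$. Let $v$ be the valuation of $D$, and put $k=v(b)\ne0$. The function $b$ Poisson-commutes with $\mu^*\C[\g]$, hence with $\C(M)$. For nonzero $f,g\in\C(M)$, the functions $f'=f^kb^{-v(f)}$ and $g'=g^kb^{-v(g)}$ are units along $D$, and $\{f',g'\}/f'g'=k^2\{f,g\}/fg$. Therefore
\begin{equation}\label{eq:log}
 v\bigl(\{f,g\}/fg\bigr)\ge0 .
\end{equation}
The restriction of $v$ to $\C(M)$ is non-trivial, hence divisorial, and it is trivial on $K$. Choose $f_1\in\C(M)$ with $0<v(f_1)<\infty$, and units $f_2,\dots,f_{2\nu}\in\C(M)$ whose residues are algebraically independent over $K$.

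Extend $v|_{\C(M)}$ to a valuation $w$ of $\C(\widetilde M)$. It is divisorial and trivial on $\C(\ah)$. It has a centre on $\widetilde M$, because $\widetilde M\to M$ is proper. If $\omega$ is the symplectic form on the fibres of $\widetilde M\to\ah$, then we have an equality of relative forms
\[
 \frac{df_1}{f_1}\wedge\dots\wedge\frac{df_{2\nu}}{f_{2\nu}}
 =\pm\operatorname{Pf}\Bigl(\frac{\{f_i,f_j\}}{f_if_j}\Bigr)\frac{\omega^\nu}{\nu!}.
\]
The left-hand side has a pole along $w$. The right-hand side has none, by \eqref{eq:log} and the regularity of $\omega$ on $\widetilde M$. This is a contradiction.
\end{proof}

Let $\cR^k\subset\Mor_G(M,\cS^k(\g))$ be the part of $\cR$ with values in $\cS^k(\g)$. Both spaces are finitely generated torsion-free $Z$-modules. Since $M$ is normal and equidimensional over $\Spec Z$, each is the intersection of its localisations at the primes of height at most one. Thus both are reflexive.

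\begin{lm}\label{lm:basis}
Let $\mathcal C$ be one of these two modules, and let $\de$ be a prime of height at most one. If $\psi_1,\dots,\psi_p\in\mathcal C$ form a basis of $\mathcal C_\de$ over $Z_\de$, then their values at a generic point of $M_\de$ are linearly independent.
\end{lm}
\begin{proof}
Otherwise, take a shortest linear relation over $\C(M_\de)$ with one coefficient equal to $1$. Its coefficients are $G$-invariant. Clearing denominators, we obtain $\psi=\sum_i z_i\psi_i$ vanishing on $M_\de$, where $z_i\in Z$ and not all $z_i$ lie in $\de$. This is absurd if $\de=0$. So let $\de=(z)$. It suffices to show that $z$ has a simple zero along $M_\de$, for then $\psi/z\in\mathcal C$, which is again absurd.

Let $s$ be the order of this zero. By Lemma~\ref{lm:div}, every component of $\{z=0\}\subset T$ dominates $M_\de$, so its multiplicity is divisible by $s$. Hence $z|_V=z_0^s$ with $z_0\in\C[V]$. As $H$ is connected, $z_0$ is $H$-invariant. It is integral over $Z$, and so belongs to $Z$. Since $z$ is irreducible in $Z$, we get $s=1$.
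\end{proof}

\begin{lm}\label{lm:span}
For generic $\xi\in T$, evaluation at $\xi$ maps $\cR^k$ onto $\cS^k(\g_\xi)^{G_\xi}$.
\end{lm}
\begin{proof}
After conjugation, $x=\mu(\xi)$ has the form $a+e$, where $a\in\ah$ is generic, $e\in\n$ centralises $\ah$, and $[\p,x]=\n$. The tangent space to $GV_0$ at $x$ is $\ah+[\g,x]$. Hence $\g_\xi=\g_x\cap\ah^\perp$ and $\g_{\bar\xi}=\g_x=\g_\xi\oplus\ah$, with $\ah$ central. By Theorem~\ref{thm:knop}(iv),
\[
 \cS^k(\g_\xi)^{G_\xi}=\cS^k(\ka_x)^{G_{\bar\xi}} .
\]
The fibre of $M\to\Spec Z$ through $\bar\xi$ is normal, and the complement of $G\bar\xi$ in it has codimension at least two. So any equivariant morphism $G\bar\xi\to\cS^k(\g)$ extends to this fibre, and then to $M$ because $G$ is reductive. Together with Lemma~\ref{lm:basis}, this shows that a $K$-basis of $K\otimes_Z\Mor_G(M,\cS^k(\g))$ evaluates to a basis of $\cS^k(\g)^{G_{\bar\xi}}$.

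Written in this basis, the subspace $\cS^k(\ka_x)^{G_{\bar\xi}}$ depends rationally and $G$-invariantly on $\bar\xi$. Hence it is defined over $\C(M)^G=K$. Choose a basis of it over $K$ and clear denominators to obtain the required elements of $\cR^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
By Theorem~\ref{thm:knop}(iii), $\C[V]$ is flat over $Z$. Hence $\C[V]\otimes_Z\cR^k$ is a reflexive $\C[V]$-module. By Lemma~\ref{lm:basis} with $\de=0$, it embeds in $\cS(\q)$. Its $H$-invariants clearly lie in $\cS(\q)^Q$.

Conversely, let $f\in\cS(\q)^Q$ have degree $k$ in $y$. By Lemma~\ref{lm:span}, $f\in\C(V)\otimes_Z\cR^k$. Take a prime divisor $D'\subset V$, let $\de\subset Z$ be the corresponding prime, and choose a basis $\psi_i\in\cR^k$ of $(\cR^k)_\de$. Write $f=\sum_i b_i\psi_i$. By uniqueness, $b_i\in\C(V)^H=\C(T)^G$.

Suppose that some $b_i$ has a pole along $D'$. Then $D'$ is $H$-stable, and $G\times_HD'$ dominates $M_\de$ by Lemma~\ref{lm:div}. By Lemma~\ref{lm:basis}, the $\psi_i$ are linearly independent at a generic point of $D'$. Cramer's rule now shows that all $b_i$ are regular along $D'$, a contradiction. Thus $f$ lies in every localisation of $\C[V]\otimes_Z\cR^k$ at a prime of height one. By reflexivity, it lies in the module itself.

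For reductive $H$, taking invariants commutes with the tensor product. Let $H$ be spherical. Then $\dim T=2\nu+2r$, while generic orbits in $T$ have dimension $\dim\g-\dim\ka_x=2\nu+r$. So $\C(T)^G$ is algebraic over $K$, whence $\C(T)^G=\C(M)^G=K$. The $b_i$ above therefore lie in $Z_\de$. Every prime $\de$ of height one comes from some $D'$, so $f\in\cR^k$.
\end{proof}

\section{The restriction theorem}\label{sect4}
\noindent
In this section, $L$ is the centraliser of $\ah$. By Theorem~\ref{thm:knop}(v), this holds whenever $G/H$ is quasi-affine.

Let $\Delta\in\C[\ah]$ be the product of the roots of $\n$, and put $\ah^\circ=\{\Delta\ne0\}$. For $a\in\ah^\circ$, we have $G_a=L$ and $Pa=a+\n$. Hence the part of $M_0$ over $\ah^\circ$ is $G/L\times\ah^\circ$, and it embeds in $\g\times\ah$. In particular, $W_X$ acts on it as a subgroup of $N_W(\ah)/W_L$. We have $\ka_a=\el\cap\ah^\perp$ for generic $a$. By Chevalley's theorem for $L$, restriction from $V_0\times\g$ to $\ah\times\te$ gives a $W_X$-equivariant isomorphism
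\begin{equation}\label{eq:loc}
 \rho:\ \cR_0[\Delta^{-1}]\xrightarrow{\ \sim\ }\C[\ah^\circ\times\te/\ah]^{W_L}.
\end{equation}
It remains to decide which functions extend across the walls $\{\Delta=0\}$.

Let $p_1,\dots,p_l$ be basic invariants of $W_L$ on $\te$, of degrees $k_1,\dots,k_l$. Fix $n\ge\max_i k_i$. Let $J(\ah)\subset\C[\ah\times\te^n]$ be generated by the coefficients of $1,t,\dots,t^n$ in the polynomials
\[
 F_i(a+ty_1+\dots+t^ny_n),\qquad i=1,\dots,l .
\]
We regard $\C[\ah\times\te/\ah]$ as a subalgebra of $\C[\ah\times\te^n]$ by means of the variables $(a,y_1)$.

\begin{thm}\label{thm:chev}
The map $\rho$ is an isomorphism of $\cR_0$ onto the algebra of all elements of $\C[\ah\times\te/\ah]^{W_L}$ that are integral over $J(\ah)$. In particular, $\cR_0$ depends only on the reflection group $W\subset GL(\te)$ and the subspace $\ah$.
\end{thm}
\begin{proof}
1) Consider $\Lambda_n=V_0\times\g^n$ and $J_n$ for the subgroup $H_0$. The preimage $\Gamma$ of $P$ in $G(\C[t]/t^{n+1})$ acts on $\Lambda_n$. It fixes the elements of $J_n$, and also $f(x,y_1)$ for any $f\in\cR_0[\Delta^{-1}]$.

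We claim that $\Gamma\cdot(\ah\times\te^n)$ is dense in $\Lambda_n$. The constant term of a generic $\gamma$ is $P$-conjugate to some $a\in\ah^\circ$. As $\ad a$ is invertible on $\el^\perp$, we can successively move $y_1,\dots,y_n$ into $\el$. Generically, $y_1$ is then regular semisimple in $\el$, and we move it into $\te$ by means of $L$. Finally, $\exp(t^{j-1}\el)$ fixes $a$ and allows us to move $y_j$ into $\te$, for $j=2,\dots,n$ in turn.

Thus restriction to $\ah\times\te^n$ is injective on $\C[\Lambda_n][\Delta^{-1}]^\Gamma$, and it maps $J_n$ onto $J(\ah)$.

2) The stabiliser in $W$ of $a\in\ah^\circ$ is $W_L$, so $\te/W_L\to\te/W$ is \'etale at $a$. Therefore, over the field $\C(\ah)$, the functions $F_i(a+y)-F_i(a)$ and the functions $p_i(y)$ are two systems of formal coordinates at the origin of $\te/W_L$. Substituting $y=ty_1+\dots+t^ny_n$, we obtain
\[
 \C(\ah)\cdot J(\ah)=\C(\ah)\bigl[p_{i,j}\mid 1\le i\le l,\ k_i\le j\le n\bigr],
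\]
where $p_{i,j}$ is the coefficient of $t^j$ in $p_i(y)$. Since $\sum_i(k_i-1)=\dim\ut-\nu$, it follows that
\[
 \dim J_n\le r+\sum_i(n+1-k_i)=nl-\delta .
\]
Moreover, $p_{i,k_i}=p_i(y_1)$ and $\C[\ah]$ is integral over $J(\ah)$. Hence all of $\C[\ah\times\te/\ah]^{W_L}$ is algebraic over $J(\ah)$.

3) By 1) and 2), every $f\in\cR_0$ is algebraic over $J_n$. By Lemmas~\ref{lm:jets} and~\ref{lm:finite}, it is integral over $J_n$. So $\rho(f)$ is integral over $J(\ah)$.

Conversely, let $g\in\C[\ah\times\te/\ah]^{W_L}$ be integral over $J(\ah)$. By \eqref{eq:loc}, $g=\rho(f)$ with $f\in\cR_0[\Delta^{-1}]$. By 1), $f$ satisfies a monic equation over $J_n$. Since $\C[\Lambda_n]$ is integrally closed, $f$ is a polynomial, i.e., $f\in\cR_0$.
\end{proof}

If a good generating system exists, the description becomes very simple. The next statement needs no hypothesis on the codimension of the singular set of $\q^*$, in contrast with \cite[Theorem\,3.8]{Y14}. For solvable horospherical $\h$, polynomiality is proved in \cite{PY26}.

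\begin{cor}
Suppose that $G/H$ is quasi-affine and $F_1,\dots,F_l$ is a good generating system, numbered so that $F_i|_V=0$ for $i>r$. Then $\cS(\q)^Q$ is the polynomial ring $\C[V]^H[F_{r+1}^\bullet,\dots,F_l^\bullet]$ over $\C[V]^H$. If $H$ is also spherical, then $\cS(\q)^Q$ is a polynomial algebra and $\cU(\q)$ is free over its centre.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:reg}(i), the system is good for $H_0$ as well. By Corollary~\ref{cor:free}, $\cR_0$ is integral over the polynomial ring $A=\C[\ah][F_{r+1}^\bullet,\dots,F_l^\bullet]$.

The initial forms of the formal coordinates $F_i(a+y)-F_i(a)$ are algebraically independent by \eqref{eq:initial}. Hence they generate $\C(\ah)[p_1,\dots,p_l]$. The first $r$ of them are linear and independent on $\ah$, and the others are invariant under translations by $\ah$. So the latter generate $\C(\ah)\otimes\C[\te/\ah]^{W_L}$ over $\C(\ah)$. Thus $\cR_0$ and $A$ have the same fraction field, and $\cR_0=A$.

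It follows that $\cR=Z[F_{r+1}^\bullet,\dots,F_l^\bullet]$. Now apply Theorem~\ref{thm:red} and Corollary~\ref{cor:free}.
\end{proof}

\section{Contractions in types $\mathbf A$, $\mathbf B$, and $\mathbf C$}\label{sect5}
\noindent
In this section, $H$ is again arbitrary, and $\g$ is $\mathfrak{sl}_N$, $\mathfrak{so}_N$ with $N$ odd, or $\mathfrak{sp}_N$. We index the basic invariants by their degrees: $F_d(y)$ is the coefficient of $u^{N-d}$ in $\det(u-y)$. Here $d$ runs over the set $I$ of integers $2\le d\le N$ in type $\mathbf A$, and of the even ones among them in types $\mathbf B$ and $\mathbf C$.

The weight spaces of the centre $\z(\el)$ in $\C^N$ will be called \emph{blocks}. Let $N_j$ be their dimensions, and let $a_j$ be the eigenvalue of $a\in\z(\el)$ on the $j$-th block. Put
\[
 \lambda_k=\#\{j\mid N_j\ge k\},\qquad g_k(u)=\prod_j(u-a_j)^{\max(N_j-k,\,0)} .
\]
Successive division with remainder gives a unique expansion
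\begin{equation}\label{eq:newton}
 \det(u-y)=g_0(u)+\sum_{k\ge1}R_k(u)g_k(u),\qquad\deg R_k<\lambda_k .
\end{equation}
Let $k(d)$ be the least $k$ with $d\le\lambda_1+\dots+\lambda_k$. For $k=k(d)$, let $\Phi_d(a,y)$ be the coefficient of $u^{\lambda_1+\dots+\lambda_k-d}$ in $R_k$. This polynomial is homogeneous of degree $d$ and $G$-invariant in $y$, and $\Phi_d(0,y)=F_d(y)$.

Expansion in principal minors shows that the coefficient of $t^j$ in $\det(u-a-ty)$ is divisible by $g_j$. Hence $R_k$, evaluated at $a+ty$, is divisible by $t^k$. A generic element of $\z(\el)\oplus\n$ is conjugate to its $\z(\el)$-component. Therefore, for all $a\in\z(\el)$ and $x\in a+\n$,
\[
 \Phi_d(a,x+ty)=t^{k(d)}\phi_d(x,y)+O(t^{k(d)+1})
\]
for certain polynomials $\phi_d$. We restrict them to $V_0\times\g$.

\begin{thm}\label{thm:abc}
The algebra $A=\C[\ah][\phi_d\mid d\in I]$ is a polynomial ring in $l$ variables over $\C[\ah]$. It is stable under the translations $y\mapsto y+b$, $b\in\ah$, and $\cR_0$ is the algebra $A^{\ah}$ of their invariants.

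The same holds if $\g$ is a direct sum of algebras of types $\mathbf A$, $\mathbf B$, $\mathbf C$, provided that one takes the polynomials $\phi_d$ of all the summands.
\end{thm}

The main step is to find a smooth point of the null cone. Its construction is modelled on Kostant's use of a regular nilpotent element.

\begin{lm}\label{lm:point}
There is a point of $\n\times\g$ at which all $\phi_d$, $d\in I$, vanish and their restrictions to $\n\times\g$ have linearly independent differentials.
\end{lm}
\begin{proof}
Choose $\theta\in\z(\el)$ with distinct eigenvalues $\theta_j\in(-\frac12,\frac12)$ on the blocks, such that $\n$ is the sum of the positive eigenspaces of $\ad\theta$. Grade $\C^N[t^{\pm1}]$ by giving the $j$-th block degree $\theta_j$ and $t$ degree $1$. Then $\Lambda=\n+t\g[t]$ is the part of $\g[t^{\pm1}]$ of positive degree.

Let $\epsilon$ be a generic real number in type $\mathbf A$, $\epsilon=0$ in type $\mathbf B$, and $\epsilon=\frac12$ in type $\mathbf C$. Multiply the vectors of a basis of the $j$-th block by powers of $t$, so that their degrees become the $N_j$ points of $\theta_j+\BZ$ nearest to $\epsilon$. This set of points is well defined: ties occur only for the zero weight space in types $\mathbf B$ and $\mathbf C$, whose dimension is odd and even, respectively.

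We obtain a homogeneous $\C[t^{\pm1}]$-basis $v_1,\dots,v_N$, of degrees $s_1<\dots<s_N$. In types $\mathbf B$ and $\mathbf C$, we have $s_i+s_{N+1-i}=2\epsilon$. There the bases of the blocks can be chosen so that the only nonzero pairings are $(v_i,v_{N+1-i})=(-1)^it^{2\epsilon}$. In all cases, the nilpotent operator $\gamma$ with $\gamma v_i=v_{i+1}$ and $\gamma v_N=0$ belongs to $\g[t^{\pm1}]$. It raises degrees, so $\gamma\in\Lambda$.

The interval $(\epsilon-\frac k2,\epsilon+\frac k2]$ contains $\sum_j\min(N_j,k)=\lambda_1+\dots+\lambda_k$ of the numbers $s_i$. Hence, for each $d\in I$, there is an $i$ with $s_{i+d-1}-s_i<k(d)$. Let $E$ be the matrix unit taking $v_{i+d-1}$ to $v_i$. Put $\eta_d=t^{k(d)}E$ in type $\mathbf A$. In the other types, put $\eta_d=\frac12t^{k(d)}(E-E^*)$, where $E^*$ is the adjoint of $E$. Then $\eta_d$ has positive degree, so $\eta_d\in\Lambda$. Since $\gamma$ is nilpotent and $\gamma^{d'-1}\in\g[t^{\pm1}]$ for $d'\in I$, we have
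\[
 (d_\gamma F_{d'})(\eta_d)=-\tr(\gamma^{d'-1}\eta_d)=
 \begin{cases}-t^{k(d)},&d'=d,\\ 0,&d'\ne d.\end{cases}
\]
For any $x+ty+\cdots\in\Lambda$, the coefficient of $t^{k(d)}$ in $F_d(x+ty+\cdots)$ equals $\phi_d(x,y)$. Thus the first two coefficients of $\gamma$ give the required point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abc}]
Take the point provided by Lemma~\ref{lm:point}; for a direct sum, take such a point in each summand. The $r+l$ generators of $A$ vanish there and have independent differentials on $V_0\times\g$. In particular, they are algebraically independent.

Let $A'$ be the algebra of $P$-invariant polynomials on $V_0\times\g$ that are invariant under $y\mapsto y+[\eta,x]$ for all $\eta\in\g$. Then $A\subset A'$, because $\Phi_d(a,\cdot)$ is invariant under conjugation. For generic $x\in V_0$, we have $[\p,x]=\n$, $\p_x=\g_x$, and $\g/[\g,x]=\g_x^*$. Since $\ind\g_x=l$ \cite{Y06}, the transcendence degree of $A'$ is at most $r+l$. So $A'$ is algebraic over $A$.

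Let $f\in A'$ be homogeneous. Complete the generators of $A$ to a system of formal coordinates at our point. The partial derivatives along the added coordinates annihilate $A$, hence also $f$. Thus $f$ is a power series in the generators of $A$. These are homogeneous of positive degree, so Euler's identity shows that the series is a polynomial. Therefore $A'=A$.

Since $\n\subset[\g,x]$ for generic $x$, the elements of $A'$ are invariant under translations of $y$ by $\n$. As $P$ acts trivially on $V_0/\n$, translations by $\ah$ preserve $A'$. Their invariants are $\cR_0$ by definition.
\end{proof}

\begin{cor}
For every parabolic contraction in types $\mathbf A$, $\mathbf B$, and $\mathbf C$, we have $\cS(\q)^Q=\C[F_d^\bullet\mid d\in I]$, and $\cU(\q)$ is free over its centre.
\end{cor}
\begin{proof}
Here $H=H_0$, $\ah=0$, and $\phi_d=F_d^\bullet$. Apply Theorem~\ref{thm:abc} and Corollary~\ref{cor:free}.
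\end{proof}

\noindent
The first assertion was proved in \cite[Sect.\,4]{PY13} in types $\mathbf A$ and $\mathbf C$, and for the admissible parabolic subalgebras in type $\mathbf B$. When $\ah\ne0$, the passage to $\ah$-invariants can produce much more complicated algebras.

\begin{ex}\label{ex:nagata}
Let $k,n\ge1$ and $G=(SL_{k+2})^n$. Take a connected subgroup $H$ with
\[
 (SL_{k+1})^n\subset H\subset(GL_{k+1})^n .
\]
It is reductive and spherical. The space $V$ consists of the tuples of matrices
\[
 x_i=\begin{pmatrix}s_iI_{k+1}&u_i\\ w_i&-(k+1)s_i\end{pmatrix},\qquad(s_1,\dots,s_n)\in\ve,
\]
where $\ve\subset\C^n$ is a subspace defined over $\mathbb Q$. Any such subspace occurs for some $H$. We have $Z=\C[V]^H=\C[\ve][z_1,\dots,z_n]$, where $z_i=w_iu_i$.

The eigenvalues of $x_i$ are $s_i$, taken $k$ times, and two numbers $b_i,b_i'$ with $b_i+b_i'=-ks_i$ and $(s_i-b_i)(s_i-b_i')=-z_i$. Hence $\ah$ consists of the tuples of traceless matrices $\alpha_i=\diag(b_i,s_iI_k,b_i')$ with $s\in\ve$. The group $W_X=(\BZ/2)^n$ is generated by the transpositions $b_i\leftrightarrow b_i'$.

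For $y\in\te$, let $y_i'$ be the middle block of its $i$-th component $y_i$. By \eqref{eq:newton}, $\rho(A)$ is freely generated over $\C[\ah]$ by the functions $\tr(\alpha_iy_i)$ and the non-leading coefficients of the polynomials
\[
 f_i(u)=z_i\det(u+y_i') .
\]
Translation by $\diag(1,0,\dots,0,-1)$ in the $i$-th factor adds $b_i-b_i'$ to $\tr(\alpha_iy_i)$ and fixes the other generators. So the invariants do not involve the traces. By Theorems~\ref{thm:red} and~\ref{thm:abc},
\[
 \cS(\q)^Q\simeq\C[\ve]\otimes\C[\mathcal P_k^{\,n}]^{\ve}.
\]
Here $\mathcal P_k$ is the space of polynomials in $u$ of degree at most $k$, and $v\in\ve$ acts on $\mathcal P_k^{\,n}$ by $f_i(u)\mapsto f_i(u+v_i)$.

1) Let $n=1$ and $\ve=\C$. Then $\cS(\q)^Q$, for the contraction of $\mathfrak{sl}_{k+2}$ along $\mathfrak{sl}_{k+1}$, is the algebra of covariants of a binary form of degree $k$ with one variable adjoined.

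2) For $k=1$, we obtain Nagata's actions. Let $n=9$ and
\[
 \ve=\Bigl\{v\in\C^9\ \Big|\ \sum_iv_i=\sum_iiv_i=\sum_ii^3v_i=0\Bigr\}.
\]
Steinberg \cite{St} proved that $\C[\mathcal P_1^{\,9}]^\ve$ is not finitely generated. Thus $(SL_3)^9$ has a reductive spherical subgroup, with Lie algebra $(\mathfrak{sl}_2)^9\oplus\C^3$, for which $\cS(\q)^Q$ is not finitely generated.
\end{ex}

\end{document}
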